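\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}

\def\R{\mathbb R}\def\E{\mathbb E}\def\PP{\mathbb P}
\def\FF{\mathbb F}\def\HH{\mathbb H}
\def\sF{\mathcal F}\def\sG{\mathcal G}\def\sM{\mathcal M}
\def\eps{\varepsilon}\def\wt{\widetilde}
\def\pf{\noindent{\bf Proof.} }
\def\qed{\hfill$\Box$\medskip}

\begin{document}

\title{Fully coupled FBSDEs driven by sub-diffusions without positive drift, strong monotonicity or Lipschitz continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}
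\maketitle

\begin{abstract}
We study fully coupled forward-backward stochastic differential equations (FBSDEs) driven by $B_{L_t}$, where $B$ is a Brownian motion and $L$ is the inverse of an independent, strictly increasing subordinator, which may be driftless. In dimension one, we prove that a solution exists on every bounded time interval whenever the random coefficients are monotone, continuous and of linear growth. It is unique if the forward coefficients are Lipschitz in the forward variable, or if the backward coefficients are Lipschitz in the backward variables. In higher dimensions existence holds under one more growth inequality, which cannot be omitted and is automatic for convex-concave Hamiltonians. A priori and stability estimates are also given. In the natural filtration the backward equation contains an orthogonal martingale, and we show that this term is necessary.
\end{abstract}

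\section{Introduction}\label{S1}

An FBSDE couples a state equation, solved from an initial value, with an adjoint equation, solved from a terminal value. Such systems are the Hamiltonian systems of stochastic control. They also describe prices and hedges when the strategy of an investor feeds back on the market; see \cite{MY}.

A sub-diffusion is a Brownian motion run on the clock of an inverse subordinator. The clock stops on random time intervals, which makes the process a standard model for trapping. The basic example, which arises as a scaling limit of random walks with heavy-tailed waiting times, uses a stable subordinator \cite{MS}. This subordinator has no drift.

Zhang and Chen \cite{ZC-FB} began the study of fully coupled FBSDEs driven by sub-diffusions. Their main theorem asserts existence, uniqueness and an a priori estimate in dimension one under three assumptions: the subordinator has a positive drift, the coefficients are Lipschitz, and they are strongly monotone. Our aim is to prove existence and the estimate without any of these assumptions, and to obtain uniqueness under much weaker ones.

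For Brownian noise, Antonelli \cite{An} showed that Lipschitz continuity gives solvability on short time intervals, but not on long ones. Hu and Peng \cite{HP}, Yong \cite{Y97} and Peng and Wu \cite{PW} treated arbitrary intervals by the method of continuation, for Lipschitz coefficients that are strongly monotone in at least one group of variables. Yu \cite{Yu} relaxed the strong monotonicity to domination-monotonicity conditions and, like Yong \cite{Y10}, allowed a coupled initial condition. In dimension one, the decoupling fields of Ma, Wu, Zhang and Zhang \cite{MWZZ} dispense with strong monotonicity, again for Lipschitz coefficients. In the other direction, Hu \cite{Hu} replaced Lipschitz continuity by continuity while keeping a strong form of monotonicity. Continuous coefficients that are increasing in the order sense, a different condition, were treated by comparison in \cite{AH}. In general filtrations, Keyworth \cite{Ke} recently solved a class of monotone Lipschitz systems whose forward equation has no martingale term. For sub-diffusions, control problems for the equations of \cite{ZC-FB} are studied in \cite{HSZ}, and mean-field equations with Lipschitz coefficients and positive drift in \cite{ZC-MF}.

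\medskip

Let $S$ be a subordinator with drift $\kappa\ge0$ and L\'evy measure $\nu$. We assume only that it is strictly increasing, that is, $\kappa>0$ or $\nu(0,\infty)=\infty$. Then $L_t:=\inf\{r>0:S_r>t\}$ is continuous and $L_0=0$. Let $B$ be a $d$-dimensional Brownian motion independent of $S$. Fix $0\le a<T<\infty$ and put
$$
\ell_t:=L_{(t-a)^+},\qquad X_t:=B_{\ell_t}.
$$
We consider the system
\begin{equation}\label{FBSDE}
\left\{\begin{aligned}
dx_t&=b(t,x_t,y_t)\,dt+\delta(t,x_t,y_t,z_t)\,d\ell_t+\sigma(t,x_t,y_t,z_t)\,dX_t,\\
-dy_t&=g(t,x_t,y_t)\,dt+h(t,x_t,y_t,z_t)\,d\ell_t-z_t\,dX_t-dM_t,\\
x_0&=\psi(y_0),\qquad y_T=\phi(x_T).
\end{aligned}\right.
\end{equation}
The coefficients are random, $x$ and $y$ take values in $\R^n$, $z$ takes values in $\R^{n\times d}$, and $M$ is a martingale orthogonal to $X$. The equation of \cite{ZC-FB} has $n=d=1$, a constant $\psi$, and no term $M$.

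The term $M$ is needed. Example \ref{E:1} shows that \cite[Theorem 3.5]{ZC-FB}, as stated in the natural filtration of $X$, fails for every subordinator with $\nu\ne0$. The cause is that the martingale representation of \cite[Theorem 4.1]{ZC-SMP} does not hold in that filtration. We claim no priority for this last fact: the later papers \cite{ZC-BS,ZC-MF} of the same authors state the representation in a larger filtration, in which the whole clock is known at time $0$. We treat both filtrations. In the larger one $M=0$.

Our main result is Theorem \ref{T:main}. It goes beyond the works above in the following ways.
\begin{enumerate}
\item[(1)] For $n=1$, monotonicity, continuity and linear growth suffice for existence. Strong monotonicity and Lipschitz continuity are removed together. To our knowledge this is new even for Brownian motion. Continuity can be removed as well, if the equation is read as an inclusion (Corollary \ref{C:disc}).
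\item[(2)] For $n=1$, the solution is unique if $(b,\delta,\sigma)$ is Lipschitz in $x$ alone, or if $(g,h)$ is Lipschitz in $(y,z)$ alone. Uniqueness can fail without a further assumption (Example \ref{E:3}).
\item[(3)] For $n\ge2$, existence holds under one additional growth inequality. It contains the strong monotonicity conditions and holds for every convex-concave Hamiltonian whose gradient grows linearly. It cannot be omitted (Example \ref{E:2}).
\item[(4)] Driftless subordinators are allowed, although $d\ell$ is then singular with respect to $dt$ and $\ell_T$ is unbounded. In the natural filtration we still obtain unweighted $L^2$ estimates from $L^2$ data.
\end{enumerate}
We keep linear growth throughout, and we do not treat the case of \cite{PW} in which $x$ and $y$ have different dimensions.

We do not use continuation. We write \eqref{FBSDE} as a Hammerstein equation $u=JF(u)$ in a Hilbert space, with $J$ bounded and skew-symmetric, and apply Minty's method \cite{Mi}; see \cite{BB} for the classical theory of such equations. Related Hilbert space formulations appear in \cite{Ke,Me}. Orthogonal martingales in backward equations go back to \cite{EH}, and we handle the unbounded clock by slicing, in the spirit of \cite{DT}. The main new ingredients are two pointwise properties of monotone maps. Lemma \ref{L:dom} shows that in dimension one a domination inequality, of the type assumed in \cite{Yu}, holds automatically. Lemma \ref{L:flat} transfers a Lipschitz bound from one of the two equations to the other.

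\medskip

Euclidean inner products are written with a dot, $\|\cdot\|_2$ is the norm of $L^2(\PP)$, and $\langle\cdot,\cdot\rangle$ is the bracket of martingales. All filtrations satisfy the usual conditions. Statements quoted from papers with an arXiv number are numbered as in the arXiv version.

Section \ref{S2} contains the facts about the clock and the filtrations that we need. In Section \ref{S3} we state and prove the main theorem, derive two corollaries and give the three counterexamples.

\section{Preliminaries on sub-diffusions}\label{S2}

Put $A_t:=t+\ell_t$ and $U(t):=\E L_t$. We have
$$
U(t)=\int_0^\infty\PP(S_r\le t)\,dr\le e^t\int_0^\infty \E e^{-S_r}\,dr<\infty,
$$
and $U(0+)=0$ by dominated convergence. Let $R_t:=a+S_{\ell_t}-t$ be the overshoot process. We write $\FF'$, $\FF^R$ and $\wt\FF$ for the usual augmentations of
$$
\sigma(X_s:s\le t),\qquad \sigma(X_s,R_s:s\le t),\qquad \sigma(S)\vee\sigma(X_s:s\le t),
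$$
respectively. Whenever $X$ is a martingale in a filtration, $\ell$ is adapted to it and $\langle X^i,X^j\rangle=\delta_{ij}\ell$.

\begin{definition}\label{D:adm}\rm
A filtration $\FF=\{\sF_t\}$ is \emph{admissible} if $X$ is an $\FF$-martingale and, for every $\eps>0$, there are an integer $N=N(\eps)$ and stopping times $0=\tau_0\le\dots\le\tau_N=T$ such that the processes $A^i_t:=A_{t\wedge\tau_i}-A_{t\wedge\tau_{i-1}}$ satisfy
\begin{equation}\label{e:slice}
\E[A^i_T-A^i_t\mid\sF_t]\le\eps\qquad\hbox{for } t\in[0,T] \hbox{ and } 1\le i\le N.
\end{equation}
\end{definition}

The proof of Theorem \ref{T:main} uses only \eqref{e:slice} and the fact that $X$ is a continuous square-integrable martingale with brackets $\delta_{ij}\ell$.

\begin{prop}\label{P:filt}
\begin{enumerate}
\item[\rm(i)] $\FF'$ and $\FF^R$ are admissible, and $N(\eps)$ can be any integer $N$ with $T/N+U(T/N)\le\eps$. The $\sigma$-field $\sF'_0$ is trivial.
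\item[\rm(ii)] If $A_T\le k$ for a constant $k$, which is the case when $\kappa>0$, then every filtration in which $X$ is a martingale is admissible, with $N(\eps)=\lceil k/\eps\rceil$.
\item[\rm(iii)] $X$ is an $\wt\FF$-martingale. Every square-integrable $\wt\FF$-martingale $M$ on $[0,T]$ with $M_0=0$ and $\langle M,X\rangle=0$ vanishes.
\end{enumerate}
\end{prop}

\pf (i) Let $\{\sG_r\}$ be the augmented filtration of the L\'evy process $(B,S)$. Each $\ell_t$ is an integrable $\{\sG_r\}$-stopping time. So $X$ is a square-integrable $\{\sG_{\ell_t}\}$-martingale. Since $\sF'_t\subset\sF^R_t\subset\sG_{\ell_t}$, it is a martingale in the two smaller filtrations. Also $\sF'_0\subset\sG_0$, which is trivial.

Let $s\le t$. Since $S_{L_s}\ge s$, the increment $L_t-L_s$ is at most the first passage time of $S_{L_s+\cdot}-S_{L_s}$ above $t-s$. The strong Markov property gives $\E[L_t-L_s\mid\sG_{L_s}]\le U(t-s)$. Hence
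$$
\E[A_t-A_s\mid\sG_{\ell_s}]\le (t-s)+U(t-s),
$$
and \eqref{e:slice} holds with $\tau_i=iT/N$.

(ii) Take $\tau_i=T\wedge\inf\{t:A_t\ge i\eps\}$. If $\kappa>0$, then $A_T\le T+T/\kappa$.

(iii) This is the representation theorem quoted in \cite[Theorem 2.2]{ZC-MF}; we include a short proof. Given $S$, the process $X$ has independent centered increments, so it is an $\wt\FF$-martingale. Let $\eta$ be bounded and $\sigma(S)$-measurable, and let $\varphi$ be an $\R^d$-valued step function with compact support. The process
$$
Z_t:=\eta\exp\Big(\mathrm i\int_0^t\varphi\cdot dX-\frac12\int_t^\infty|\varphi|^2d\ell\Big)
$$
is bounded and $\wt\FF$-adapted, and $dZ=\mathrm iZ\varphi\cdot dX$. So $M_{t\wedge T}Z_t$ is a martingale, and $\E[M_TZ_\infty]=0$. The variables $Z_\infty$ are total in $L^2(\sigma(S,X))$. Hence $M_T=0$. \qed

The next lemma replaces the bound $d\ell\le\kappa^{-1}dt$ used in \cite{ZC-FB}. Both parts are classical energy inequalities. The lemma applies to each $A^i$, and separately to its $dt$ and $d\ell$ parts.

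\begin{lemma}\label{L:energy}
Let $V$ be continuous, adapted and non-decreasing, with $V_0=0$ and $\E[V_T-V_t\mid\sF_t]\le\eps$ for all $t\le T$. If $Y$ is c\`adl\`ag and adapted and $q$ is progressively measurable, then
\begin{equation}\label{e:energy}
\E\int_0^T|Y|^2dV\le\eps\,\E\sup_{[0,T]}|Y|^2,\qquad
\E\Big(\int_0^T|q|\,dV\Big)^2\le4\eps\,\E\int_0^T|q|^2dV.
\end{equation}
\end{lemma}

\pf We may assume that the right sides are finite. Let $W_t:=\sup_{s\le t}|Y_s|^2$. For a partition $\{t_j\}$ of $[0,T]$ with $t_0=0$, and with $W_{t_{-1}}:=0$,
$$
\E\sum_jW_{t_j}(V_{t_{j+1}}-V_{t_j})=\E\sum_j(W_{t_j}-W_{t_{j-1}})(V_T-V_{t_j})\le\eps\,\E W_T.
$$
Along dyadic partitions the sum on the left increases to $\int W_{t-}\,dV_t=\int W\,dV$. This gives the first inequality.

For the second, let $I:=\int_0^T|q|\,dV$ and $\zeta:=I\wedge k$, and let $\zeta_t:=\E[\zeta\mid\sF_t]$ be taken c\`adl\`ag. By optional projection, the Cauchy--Schwarz inequality, the first inequality and Doob's inequality,
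$$
\E\zeta^2\le\E[\zeta I]=\E\int_0^T\zeta_t|q_t|\,dV_t\le(4\eps\,\E\zeta^2)^{1/2}\Big(\E\int_0^T|q|^2dV\Big)^{1/2}.
$$
Divide by $\|\zeta\|_2$ and let $k\to\infty$. \qed

We also use the Kunita--Watanabe decomposition. Every $\R^n$-valued square-integrable martingale $m$ with $m_0=0$ can be written uniquely as $m=\int z\,dX+M$, where $z$ is predictable, $\E\int_0^T|z|^2d\ell<\infty$, and $M$ is a square-integrable martingale with $M_0=0$ and $\langle M,X\rangle=0$.

\section{Existence and uniqueness for FBSDEs driven by sub-diffusions}\label{S3}

Fix an admissible filtration $\FF$. For fixed values of the space variables, $b,\delta,\sigma,g,h$ are progressively measurable, $\psi$ is $\sF_0$-measurable and $\phi$ is $\sF_T$-measurable.

It is convenient to regard the seven coefficients as one map. Let $(\Xi,\mu)$ be the disjoint union of the four finite measure spaces in the table below, where $\Xi_1$ and $\Xi_2$ carry the progressive $\sigma$-field. On each of them we write the space variable as $\theta=(x,p)$ and define $F(\theta)=(F^x(\theta),F^p(\theta))$ as follows.
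$$
\begin{array}{c|c|c|c|c}
 &\hbox{measure space}&\theta&F^x&F^p\\ \hline
\Xi_0&(\Omega,\sF_0,\PP)&p=y\ \ (\hbox{no }x)&\hbox{none}&-\psi\\
\Xi_1&(\Omega\times[0,T],\,d\PP\,dt)&x,\ \ p=y&g&-b\\
\Xi_2&(\Omega\times[0,T],\,d\PP\,d\ell_t)&x,\ \ p=(y,z)&h&-(\delta,\sigma)\\
\Xi_3&(\Omega,\sF_T,\PP)&x\ \ (\hbox{no }p)&\phi&\hbox{none}
\end{array}
$$
A missing component is read as $0$. We omit the point of $\Xi$ from the notation, write $\|\cdot\|$ for the norm of $L^2(\mu)$, and put
$$
D(\theta):=(F(\theta)-F(0))\cdot\theta .
$$

\begin{hypothesis}\label{H}
There are a constant $K\ge1$ and a non-negative $f\in L^2(\mu)$ such that the following hold $\mu$-a.e., for all $\theta$ and $\theta'$.
\begin{enumerate}
\item[\rm(i)] $F$ is continuous in $\theta$, and $|F(\theta)|\le K|\theta|+f$.
\item[\rm(ii)] $(F(\theta)-F(\theta'))\cdot(\theta-\theta')\ge0$.
\item[\rm(iii)] If $n\ge2$, one of the following two inequalities holds, the same one on all of $\Xi$:
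\begin{align}
|F^x(\theta)|&\le K\big(\sqrt{D(\theta)}+|p|+f\big),\label{e:domB}\\
|F^p(\theta)|&\le K\big(\sqrt{D(\theta)}+|x|+f\big).\label{e:domF}
\end{align}
\end{enumerate}
\end{hypothesis}

\begin{remark}\label{R:hyp}\rm
\begin{enumerate}
\item[(i)] Write $\Delta$ for the difference between the values at two points. Condition (ii) says that $\phi$ and $-\psi$ are monotone and that
$$
\Delta b\cdot\Delta y-\Delta g\cdot\Delta x\le0,\qquad
\Delta\sigma\cdot\Delta z+\Delta\delta\cdot\Delta y-\Delta h\cdot\Delta x\le0 .
$$
These are the monotonicity conditions of \cite[Hypothesis 3.1]{ZC-FB} with the constant $c>0$ there replaced by $0$.

\item[(ii)] Condition (iii) can be checked on each $\Xi_j$ separately, after enlarging $K$. By (i), inequality \eqref{e:domB} holds wherever $D\ge c|x|^2$ with a constant $c>0$. Inequality \eqref{e:domF} holds wherever $D\ge c|p|^2$, and on $\Xi_0$ if $\psi$ is constant. This covers the conditions of \cite{ZC-FB}, \cite{HP}, and \cite{PW} with the identity as coupling matrix. Lemma \ref{L:dom} shows that \eqref{e:domB} also holds for Hamiltonian coefficients.

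\item[(iii)] For $n=d=1$ and $\zeta\in L^2(\sF_T)$, take a constant $\psi$ and
$$
b=x,\quad g=y,\quad \delta=z-\sqrt{y^+},\quad \sigma=-y-z^+,\quad h=(x^+)^{1/3},\quad \phi=x^++\zeta .
$$
These coefficients are not Lipschitz, and they are not strictly monotone in any variable. They satisfy Hypothesis \ref{H} and condition (U1) below.
\end{enumerate}
\end{remark}

Let $\sM$ be the space of quadruples $\Theta=(x,y,z,M)$ in which $x$ is continuous and adapted, $y$ is c\`adl\`ag and adapted, $z$ is progressively measurable, $M$ is a square-integrable martingale with $M_0=0$ and $\langle M,X\rangle=0$, and
$$
\|\Theta\|_\sM^2:=\E\Big[\sup_{[0,T]}\big(|x|^2+|y|^2\big)+\int_0^T|z|^2d\ell+|M_T|^2\Big]<\infty .
$$
Two quadruples at distance zero are identified.

Let $\HH$ be the Hilbert space of functions $u=(u^x,u^p)$ in $L^2(\mu)$ whose value at each point of $\Xi$ has the same shape as $\theta$. For $\Theta\in\sM$, let $\pi\Theta$ be equal to $y_0$ on $\Xi_0$, to $(x_t,y_t)$ on $\Xi_1$, to $(x_t,y_t,z_t)$ on $\Xi_2$, and to $x_T$ on $\Xi_3$. Summing the first inequality in \eqref{e:energy} over the $A^i$ gives $\pi\Theta\in\HH$.

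\begin{definition}\rm
A \emph{solution} of \eqref{FBSDE} is an element $\Theta\in\sM$ that satisfies \eqref{FBSDE} in integral form for all $t\in[0,T]$, almost surely.
\end{definition}

We can now state the main result. By Proposition \ref{P:filt}, it applies to the natural filtration for every strictly increasing subordinator, and the constant $C$ then depends only on $K$, $T$ and $U$.

\begin{theorem}\label{T:main}
Suppose that $\FF$ is admissible and that Hypothesis \ref{H} holds.
\begin{enumerate}
\item[\rm(a)] The FBSDE \eqref{FBSDE} has a solution. Every solution satisfies
\begin{equation}\label{e:main}
\|\Theta\|_\sM\le C\|f\|,
\end{equation}
where $C=C_0^{N(\eps_0)}$, and $C_0>1$ and $\eps_0>0$ depend only on $K$.
\item[\rm(b)] The solution is unique in each of the following cases.
\begin{enumerate}
\item[\rm(U1)] $n=1$, and $(b,\delta,\sigma)$ is uniformly Lipschitz in $x$.
\item[\rm(U2)] $n=1$, and $(g,h)$ is uniformly Lipschitz in $(y,z)$.
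\item[\rm(U3)] The inequality in Hypothesis \ref{H}(ii) is strict on $\Xi_1$ for $\theta\ne\theta'$.
\item[\rm(U4)] $F$ is $K$-Lipschitz in $\theta$ and, if $n\ge2$, all the maps $F(\theta_0+\cdot)-F(\theta_0)$ satisfy one and the same of \eqref{e:domB} and \eqref{e:domF}, with $f=0$.
\end{enumerate}
\item[\rm(c)] In case {\rm(U4)}, let $\bar\Theta\in\sM$ solve \eqref{FBSDE} with other coefficients $\bar F$, where $\bar F(\pi\bar\Theta)\in\HH$. Then
$$
\|\Theta-\bar\Theta\|_\sM\le C\,\|F(\pi\bar\Theta)-\bar F(\pi\bar\Theta)\| .
$$
\end{enumerate}
\end{theorem}

The proof rests on four lemmas. The first explains why no third condition is needed when $n=1$. It also shows, after enlarging $K$, that (U4) holds for Lipschitz Hamiltonian coefficients in every dimension.

\begin{lemma}\label{L:dom}
Fix a point of $\Xi$ at which Hypothesis \ref{H}(i) and (ii) hold. Suppose that $n=1$, or that $F=(\nabla_xH,-\nabla_pH)$ for a $C^1$ function $H$. Then \eqref{e:domB} holds with $7K$ in place of $K$.
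\end{lemma}

\pf Let $G:=F-F(0)$. Then $G$ is monotone, $G(0)=0$ and $|G(\theta)|\le K|\theta|+2f$. Fix $\theta=(x,p)$ and put
$$
\gamma:=G^x(\theta),\qquad \xi:=\gamma/(2K),\qquad D:=D(\theta)=\gamma\cdot x+G^p(\theta)\cdot p\ge0 .
$$
We may assume $\gamma\ne0$. It suffices to show that
\begin{equation}\label{e:gamma}
|\gamma|\le2\sqrt{KD}+3K|p|+6f .
\end{equation}

We first check that \eqref{e:gamma} follows from
\begin{equation}\label{e:test}
\gamma\cdot\xi\le D+|G(\xi,0)|\,(|\xi|+|p|).
\end{equation}
Insert $|G(\xi,0)|\le|\gamma|/2+2f$ in \eqref{e:test} and multiply by $4K$. This gives
$$
|\gamma|^2\le4KD+8Kf|p|+|\gamma|(2K|p|+4f).
$$
Hence $|\gamma|\le2K|p|+4f+\sqrt{4KD+8Kf|p|}$. Since $\sqrt{8Kf|p|}\le K|p|+2f$, we get \eqref{e:gamma}.

\emph{Case 1: $n=1$ and $\gamma x\ge0$.} Monotonicity between $(\xi,0)$ and $0$ gives $G^x(\xi,0)\,\xi\ge0$. As $\xi$ is a positive multiple of $\gamma\neq0$, it follows that $G^x(\xi,0)\,x\ge0$. Monotonicity between $\theta$ and $(\xi,0)$ gives
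$$
0\le D-\gamma\xi-G^x(\xi,0)\,x-G^p(\xi,0)\cdot p+G^x(\xi,0)\,\xi .
$$
Dropping the third term on the right yields \eqref{e:test}.

\emph{Case 2: $n=1$ and $\gamma x<0$.} Since $D\ge0$,
$$
|\gamma||x|\le G^p(\theta)\cdot p\le(K|x|+K|p|+2f)|p| .
$$
If $|p|\le|x|$, division by $|x|$ gives $|\gamma|\le2K|p|+2f$. If $|p|>|x|$, the same bound follows from the growth of $G$. So \eqref{e:gamma} holds.

\emph{Case 3: $F$ is Hamiltonian.} Subtract an affine function from $H$, so that $H(0)=0$ and $G=(\nabla_xH,-\nabla_pH)$. By monotonicity, $H$ is convex in $x$ and concave in $p$. Therefore
\begin{align*}
\gamma\cdot(\xi-x)&\le H(\xi,p)-H(x,p),\\
0\le H(x,0)&\le H(x,p)+G^p(\theta)\cdot p,\\
H(\xi,p)\le H(\xi,0)-G^p(\xi,0)\cdot p&\le G^x(\xi,0)\cdot\xi-G^p(\xi,0)\cdot p .
\end{align*}
The first two lines give $\gamma\cdot\xi\le D+H(\xi,p)$. The third then gives \eqref{e:test}. \qed

Next we study the decoupled linear equation. We name the components of $v\in\HH$ after those of $F$. Thus $v$ equals $-\psi_0$ on $\Xi_0$, $(g_0,-b_0)$ on $\Xi_1$, $(h_0,-\delta_0,-\sigma_0)$ on $\Xi_2$, and $\phi_0$ on $\Xi_3$. Consider
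\begin{equation}\label{e:lin}
\left\{\begin{aligned}
x_t&=\psi_0+\int_0^tb_0\,ds+\int_0^t\delta_0\,d\ell+\int_0^t\sigma_0\,dX,\\
y_t&=\phi_0+\int_t^Tg_0\,ds+\int_t^Th_0\,d\ell-\int_t^Tz\,dX-(M_T-M_t).
\end{aligned}\right.
\end{equation}

\begin{lemma}\label{L:lin}
For every $v\in\HH$, the system \eqref{e:lin} has a unique solution $\Theta^v\in\sM$, and $\Theta^v$ is linear in $v$. Put $w=Jv:=\pi\Theta^v$. Then
\begin{equation}\label{e:skew}
(v,Jv)_\HH=0 .
\end{equation}
Moreover, let $K\ge1$, $\eps:=(24K)^{-2}$, $N:=N(\eps)$ and $r\in L^2(\mu)$. There is an absolute constant $C_0$ such that, with $C=C_0^N$, the following hold.
\begin{enumerate}
\item[\rm(i)] If $|v^p|\le K|w^x|+r$ $\mu$-a.e., then $\|\sup|x|\|_2+\|w^x\|\le C\|r\|$.
\item[\rm(ii)] If $|v^x|\le K|w^p|+r$ $\mu$-a.e., then $\|\sup|y|\|_2+\|M_T\|_2+\|w^p\|\le C\|r\|$.
\end{enumerate}
In particular, taking $r=|v|$, the maps $v\mapsto\Theta^v$ and $J$ are bounded.
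\end{lemma}

\pf Sum the second inequality in \eqref{e:energy} over the $A^i$. This shows that the total variations of the $ds$ and $d\ell$ integrals in \eqref{e:lin} belong to $L^2(\PP)$. The first equation defines $x$. The second forces
$$
y_t=\E\Big[\phi_0+\int_t^Tg_0\,ds+\int_t^Th_0\,d\ell\ \Big|\ \sF_t\Big],
$$
and $(z,M)$ is given by the Kunita--Watanabe decomposition of the martingale part $m$ of $y$. Doob's inequality shows that $\Theta^v\in\sM$.

Since $x$ is continuous and $\langle M,X\rangle=0$, It\^o's formula gives
\begin{equation}\label{e:prod}
x_t\cdot y_t=x_0\cdot y_0-\int_0^t(g_0\cdot x-b_0\cdot y)\,ds-\int_0^t(h_0\cdot x-\delta_0\cdot y-\sigma_0\cdot z)\,d\ell+\Lambda_t,
\end{equation}
where $\Lambda_t:=\int_0^tx\cdot dm+\int_0^ty_-\cdot\sigma_0\,dX$. By the Burkholder--Davis--Gundy and Cauchy--Schwarz inequalities, $\Lambda$ is a uniformly integrable martingale. The quantities $-x_0\cdot y_0$, the two integrands and $x_T\cdot y_T$ are the values of $v\cdot w$ on $\Xi_0,\Xi_1,\Xi_2$ and $\Xi_3$, respectively. Taking expectations at $t=T$ proves \eqref{e:skew}.

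For the estimates, take the stopping times of Definition \ref{D:adm}. Let $\|\cdot\|_i$ be the $L^2(\mu)$ norm on the part of $\Xi_1\cup\Xi_2$ where $\tau_{i-1}<t\le\tau_i$. Let $x_i^*$ and $y_i^*$ be the suprema of $|x|$ and $|y|$ over $[\tau_{i-1},\tau_i]$.

(i) Apply \eqref{e:energy} with $Y_t=x_{t\wedge\tau_i}1_{\{t\ge\tau_{i-1}\}}$ and $V=A^i$. This gives $\|w^x\|_i\le\sqrt\eps\,\|x_i^*\|_2$. By \eqref{e:energy} and Doob's inequality,
$$
\|x_i^*\|_2\le\|x_{\tau_{i-1}}\|_2+(4\sqrt\eps+2)\|v^p\|_i
\le\|x_{\tau_{i-1}}\|_2+6K\sqrt\eps\,\|x^*_i\|_2+6\|r\| .
$$
Since $6K\sqrt\eps=1/4$, we get $\|x_i^*\|_2\le2\|x_{\tau_{i-1}}\|_2+12\|r\|$. On $\Xi_0$ the assumption reads $|x_0|\le r$. Induction on $i$ proves (i).

(ii) Put
$$
I_i:=\int_{\tau_{i-1}}^{\tau_i}(|g_0|\,ds+|h_0|\,d\ell),\qquad
Q_i:=\|y_i^*\|_2+\|m_{\tau_i}-m_{\tau_{i-1}}\|_2 .
$$
By \eqref{e:energy} we have $\|I_i\|_2\le4\sqrt\eps\,\|v^x\|_i$ and $\|w^p\|_i\le Q_i$. On $[\tau_{i-1},\tau_i]$, the process $|y|$ is bounded by the martingale $\E[\,|y_{\tau_i}|+I_i\mid\sF_t]$. Also
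$$
m_{\tau_i}-m_{\tau_{i-1}}=\zeta-\E[\zeta\mid\sF_{\tau_{i-1}}],\qquad
\zeta:=y_{\tau_i}+\int_{\tau_{i-1}}^{\tau_i}(g_0\,ds+h_0\,d\ell).
$$
Doob's inequality now gives
$$
Q_i\le3\big(\|y_{\tau_i}\|_2+\|I_i\|_2\big)\le3\|y_{\tau_i}\|_2+12\sqrt\eps\,(KQ_i+\|r\|).
$$
Since $12K\sqrt\eps=1/2$, we get $Q_i\le6\|y_{\tau_i}\|_2+\|r\|$. On $\Xi_3$ the assumption reads $|y_T|\le r$. Backward induction on $i$ proves (ii). \qed

Under Hypothesis \ref{H}, the map $u\mapsto F(u)$ sends $\HH$ into $\HH$ and is monotone. It is continuous, by dominated convergence along subsequences, and
\begin{equation}\label{e:growth}
\|F(u)\|\le K\|u\|+\|f\| .
\end{equation}
A quadruple $\Theta\in\sM$ solves \eqref{FBSDE} exactly when $\Theta=\Theta^v$ with $v=F(\pi\Theta)$. So the solutions correspond, through $u=\pi\Theta$ and $\Theta=\Theta^{F(u)}$, to the solutions $u\in\HH$ of
\begin{equation}\label{e:ham}
u=JF(u).
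\end{equation}
The next lemma bounds the solutions of this equation and of a regularization of it.

\begin{lemma}\label{L:apriori}
Suppose that Hypothesis \ref{H} holds. There are $\lambda_0>0$ and a constant $C$ of the form stated in Theorem \ref{T:main} with the following property. If $0\le\lambda\le\lambda_0$, $u\in\HH$, $v=F(u)$ and $u=Jv-\lambda v$, then $\|u\|+\|v\|\le C\|f\|$.
\end{lemma}

\pf By Lemma \ref{L:dom}, after replacing $K$ by $7K$, we may assume \eqref{e:domB} or \eqref{e:domF} for every $n$. Let $\lambda\le1$ and $w:=Jv=u+\lambda v$. By \eqref{e:skew}, $(v,u)_\HH=-\lambda\|v\|^2\le0$. Hence
$$
\int_\Xi D(u)\,d\mu=(v,u)_\HH-(F(0),u)_\HH\le\|f\|\|u\| .
$$
Put $\rho:=(\|f\|\|u\|)^{1/2}+\lambda\|v\|+\|f\|$.

Suppose that \eqref{e:domB} holds. Then
$$
|v^x|\le K|w^p|+K\big(\sqrt{D(u)}+\lambda|v|+f\big),
$$
and Lemma \ref{L:lin}(ii) gives $\|w^p\|\le C\rho$. By Hypothesis \ref{H}(i),
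$$
|v^p|\le K|w^x|+\big(K|w^p|+K\lambda|v|+f\big),
$$
and Lemma \ref{L:lin}(i) gives $\|w^x\|\le C\rho$, with a larger $C$. If \eqref{e:domF} holds instead, exchange the roles of $x$ and $p$, and apply the two parts of Lemma \ref{L:lin} in the opposite order.

In both cases $\|u\|\le\|w\|+\lambda\|v\|\le C\rho$. Together with \eqref{e:growth} this yields
$$
\|u\|\le C_1\big((\|f\|\|u\|)^{1/2}+\lambda\|u\|+\|f\|\big)
$$
for a constant $C_1\ge1$ of the stated form. Take $\lambda_0:=1/(2C_1)$. Young's inequality gives $\|u\|\le C\|f\|$, and \eqref{e:growth} then bounds $\|v\|$. \qed

The last lemma is used for uniqueness. It concerns pairs of points at which the monotonicity inequality is an equality.

\begin{lemma}\label{L:flat}
Fix a point of $\Xi_1\cup\Xi_2$ at which $F$ is continuous and monotone. Let $\theta=(x,p)$ and $\theta'=(x',p')$ satisfy $(F(\theta)-F(\theta'))\cdot(\theta-\theta')=0$.
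\begin{enumerate}
\item[\rm(i)] If $x=x'$ and $F^p$ is $K$-Lipschitz in $x$, then $|F^x(\theta)-F^x(\theta')|\le K|p-p'|$.
\item[\rm(ii)] If $p=p'$ and $F^x$ is $K$-Lipschitz in $p$, then $|F^p(\theta)-F^p(\theta')|\le K|x-x'|$.
\end{enumerate}
\end{lemma}

\pf By symmetry it suffices to prove (i). In that case $(F^p(\theta)-F^p(\theta'))\cdot(p-p')=0$. Let $\xi$ be a unit vector, $s>0$ and $\theta_s:=(x+s\xi,p)$. Monotonicity between $\theta_s$ and $\theta'$ gives
\begin{align*}
0&\le s\,(F^x(\theta_s)-F^x(\theta'))\cdot\xi+(F^p(\theta_s)-F^p(\theta))\cdot(p-p')\\
&\le s\,(F^x(\theta_s)-F^x(\theta'))\cdot\xi+sK|p-p'| .
\end{align*}
Divide by $s$ and let $s\downarrow0$. Since $\xi$ is arbitrary, (i) follows. \qed

\noindent{\bf Proof of Theorem \ref{T:main}.}
\emph{Step 1: existence.} We use Minty's theorem \cite{Mi} in the following form. If a continuous map $\Phi$ of a real Hilbert space into itself satisfies $(\Phi(u)-\Phi(u'),u-u')\ge c\|u-u'\|^2$ for some $c>0$, then $\Phi$ is onto.

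Let $0<\lambda\le\lambda_0$ and $P_\lambda:=\lambda I-J$. By \eqref{e:skew}, $(P_\lambda v,v)_\HH=\lambda\|v\|^2$. So $P_\lambda$ has a bounded inverse by the Lax--Milgram lemma, and
$$
(P_\lambda^{-1}u,u)_\HH=\lambda\|P_\lambda^{-1}u\|^2\ge\lambda(\lambda+\|J\|)^{-2}\|u\|^2 .
$$
By Minty's theorem, $F+P_\lambda^{-1}$ has a zero $u_\lambda$. With $v_\lambda:=F(u_\lambda)$, this means that $u_\lambda=Jv_\lambda-\lambda v_\lambda$.

By Lemma \ref{L:apriori}, there is a sequence $\lambda\downarrow0$ along which $u_\lambda$ and $v_\lambda$ converge weakly to limits $u$ and $v$. Since $J$ is bounded and linear, $u=Jv$, and so $(v,u)_\HH=0$. For any $w\in\HH$, monotonicity and $(v_\lambda,u_\lambda)_\HH\le0$ give
$$
0\le(v_\lambda-F(w),u_\lambda-w)_\HH\le-(v_\lambda,w)_\HH-(F(w),u_\lambda-w)_\HH .
$$
Passing to the limit and using $(v,u)_\HH=0$, we obtain
\begin{equation}\label{e:minty}
(v-F(w),u-w)_\HH\ge0\qquad\hbox{for all } w\in\HH .
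\end{equation}
Take $w=u-sw'$ with $w'\in\HH$, divide by $s>0$ and let $s\downarrow0$. This gives $(v-F(u),w')_\HH\ge0$ for all $w'$. Hence $v=F(u)$, and $u$ solves \eqref{e:ham}.

\medskip
\emph{Step 2: the estimates.} Let $\Theta$ be any solution and $v=F(\pi\Theta)$. Lemma \ref{L:apriori} with $\lambda=0$ gives $\|v\|\le C\|f\|$. Lemma \ref{L:lin} gives $\|\Theta\|_\sM\le C\|v\|$. This proves (a).

For (c), put $\bar u:=\pi\bar\Theta$. The difference $\Theta-\bar\Theta$ solves \eqref{FBSDE} with the coefficients
$$
\theta\mapsto\big(F(\bar u+\theta)-F(\bar u)\big)+\big(F(\bar u)-\bar F(\bar u)\big).
$$
Under (U4) these satisfy Hypothesis \ref{H} with $f=|F(\bar u)-\bar F(\bar u)|$. So (c) follows from \eqref{e:main}. Taking $\bar F=F$ gives uniqueness in case (U4).

\medskip
\emph{Step 3: uniqueness in the other cases.} Let $\Theta_1$ and $\Theta_2$ be solutions. Put
$$
v:=F(\pi\Theta_1)-F(\pi\Theta_2),\qquad w:=\pi\Theta_1-\pi\Theta_2,\qquad (x,y,z,M):=\Theta_1-\Theta_2 .
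$$
Then $(x,y,z,M)=\Theta^v$ and $w=Jv$. The function $v\cdot w$ is non-negative by monotonicity, and its integral is zero by \eqref{e:skew}. Hence
\begin{equation}\label{e:zero}
v\cdot w=0\qquad\mu\hbox{-a.e.}
\end{equation}

In case (U3), \eqref{e:zero} gives $x=y=0$ a.e.\ on $\Xi_1$. By the regularity of the paths, $x$ vanishes on $[0,T]$ and $y$ on $[0,T)$. Then $y_T=0$ by the terminal condition. So the martingale part of $y$ is continuous and of finite variation, and therefore zero. Thus $z=0$ and $M=0$.

Now assume (U1) or (U2), and enlarge $K$ so that it bounds the Lipschitz constant. By \eqref{e:zero} and \eqref{e:prod}, $x_ty_t=\Lambda_t$ is a martingale with terminal value $0$. Hence $xy\equiv0$ and $\Lambda\equiv0$. The bracket of $\Lambda$ with $X$ then vanishes, which means that $xz+y\sigma_0=0$ a.e.\ on $\Xi_2$. So wherever $x\ne0$ we have $y=0$ and, on $\Xi_2$, also $z=0$. In other words,
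\begin{equation}\label{e:alt}
w^x=0\quad\hbox{or}\quad w^p=0\qquad\mu\hbox{-a.e.}
\end{equation}

We claim that $|v^x|\le K|w^p|$ $\mu$-a.e. Where $w^x\ne0$, \eqref{e:zero} and \eqref{e:alt} give $v^xw^x=0$, and so $v^x=0$ because $n=1$. Where $w^x=0$, the claim is trivial on $\Xi_0\cup\Xi_3$. On $\Xi_1\cup\Xi_2$ it is the assumption in case (U2), and it follows from \eqref{e:zero} and Lemma \ref{L:flat}(i) in case (U1). This proves the claim. Lemma \ref{L:lin}(ii) with $r=0$ now gives $y=0$, $z=0$ and $M=0$. In particular $w^p=0$.

It follows that $|v^p|\le K|w^x|$ $\mu$-a.e. This is trivial on $\Xi_0\cup\Xi_3$. On $\Xi_1\cup\Xi_2$ it is the assumption in case (U1), and it follows from Lemma \ref{L:flat}(ii) in case (U2). Lemma \ref{L:lin}(i) with $r=0$ gives $x=0$. \qed

In the enlarged filtration the orthogonal martingale disappears, so the equation has the form considered in \cite{ZC-FB}.

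\begin{corollary}\label{C:enl}
Suppose that Hypothesis \ref{H} holds with $\FF=\wt\FF$.
\begin{enumerate}
\item[\rm(i)] If $\kappa>0$, all conclusions of Theorem \ref{T:main} hold, and $M=0$.
\item[\rm(ii)] For any $\kappa\ge0$, there is a quadruple $\Theta=(x,y,z,0)$ satisfying \eqref{FBSDE} such that $1_{\{A_T\le k\}}\Theta\in\sM$ for every $k$, and
$$
\E\Big[e^{-C(1+A_T)}\Big(\sup_{[0,T]}\big(|x|^2+|y|^2\big)+\int_0^T|z|^2d\ell\Big)\Big]\le\|f\|^2,
$$
where $C$ depends only on $K$. It is unique in this class in each of the cases {\rm(U1)--(U4)}.
\end{enumerate}
\end{corollary}

\pf Part (i) follows from Proposition \ref{P:filt}(ii) and (iii). For (ii), let $\Omega_k:=\{k-1<A_T\le k\}\in\wt\sF_0$, and discard those $\Omega_k$ that are null. Under $\PP(\cdot\mid\Omega_k)$, the process $X$ is a martingale with the same brackets, and \eqref{e:slice} holds with $N(\eps)=\lceil k/\eps\rceil$. Apply Theorem \ref{T:main} on each $\Omega_k$ and paste the solutions together. Proposition \ref{P:filt}(iii), applied to $1_{\Omega_k}M$, gives $M=0$. On $\Omega_k$ the square of the constant in \eqref{e:main} is at most $e^{C(1+A_T)}$. Summing over $k$ gives the estimate. Uniqueness holds on each $\Omega_k$. \qed

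In dimension one, continuity serves only to turn an inclusion into an equation. Let $F^\sharp(\theta)$ be the intersection, over $\eta>0$, of the closed convex hulls of $\{F(\theta'):|\theta'-\theta|<\eta\}$. It reduces to $\{F(\theta)\}$ at points of continuity.

\begin{corollary}\label{C:disc}
Let $n=1$ and let $\FF$ be admissible. Suppose that $F$ is jointly measurable and satisfies Hypothesis \ref{H}, except that it need not be continuous. Then there is $v\in\HH$ such that $v\in F^\sharp(\pi\Theta^v)$ $\mu$-a.e.\ and $\|\Theta^v\|_\sM\le C\|f\|$.
\end{corollary}

\pf Let $F_k$ be the convolution of $F$ in $\theta$ with a smooth probability density supported in the ball of radius $1/k$. It satisfies Hypothesis \ref{H} with $f+K/k$ in place of $f$. Theorem \ref{T:main} gives bounded sequences $u_k=Jv_k$ and $v_k=F_k(u_k)$. Along a subsequence they converge weakly to $u=Jv$ and $v$, with $\|v\|\le C\|f\|$.

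Let $w\in\HH$. Averaging the monotonicity inequality of $F$ against the density gives
$$
(v_k-F(w))\cdot(u_k-w)\ge-k^{-1}(K|u_k|+K|w|+K+2f).
$$
Integrate this and use $(v_k,u_k)_\HH=(v,u)_\HH=0$. In the limit we obtain \eqref{e:minty}. Now let $w$ be a constant $\theta$ on a measurable subset of one $\Xi_j$, and $w=u$ elsewhere. It follows that, $\mu$-a.e., $(F(\theta)-v)\cdot(\theta-u)\ge0$ for all rational $\theta$.

Fix such a point of $\Xi$ and a unit vector $\xi$. Choose rational $\theta_j\to u$ with $(\theta_j-u)/|\theta_j-u|\to\xi$. Since $F$ is locally bounded, $v\cdot\xi\le\liminf_jF(\theta_j)\cdot\xi$. By the separation theorem, $v\in F^\sharp(u)$. \qed

\begin{remark}\rm
All the results remain true if the inequality in Hypothesis \ref{H}(ii) is reversed on all of $\Xi$ and $D$ is replaced by $|D|$, as in \cite[Hypothesis 3.8]{ZC-FB}. It suffices to replace $(y,z,M)$ by $(-y,-z,-M)$.
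\end{remark}

We close with three examples. They show that one cannot omit the martingale $M$, or Hypothesis \ref{H}(iii), or a further assumption for uniqueness.

\begin{example}\label{E:1}\rm
Let $n=d=1$, $\FF=\FF'$ and $\nu\ne0$. Take a constant $\psi$ and
$$
b=\delta=-y,\qquad g=h=x,\qquad\sigma=-z,\qquad\phi(x)=x+1 .
$$
These coefficients satisfy \cite[Hypothesis 3.1]{ZC-FB} with $c=1$. Suppose that \eqref{FBSDE} holds with $M=0$ and $\E\int_0^Tz^2d\ell<\infty$. Then $q:=y-x$ satisfies $dq=q\,dA+2z\,dX$ and $q_T=1$. Hence
$$
e^{-A_T}=q_0+2\int_0^Te^{-A_t}z_t\,dX_t,
$$
and $q_0$ is a constant because $\sF'_0$ is trivial. The stochastic integral is also an $\wt\FF$-martingale, so its conditional mean given $S$ is zero. Therefore $e^{-A_T}=q_0$, and $L_{T-a}$ is deterministic.

This is impossible. On the one hand, $L_{T-a}>0$ almost surely. On the other hand, $S_r$ is unbounded when $\nu\neq0$, so $\PP(L_{T-a}\le r)\ge\PP(S_r>T-a)>0$ for every $r>0$. Thus there is no $\FF'$-adapted solution with $M=0$.
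\end{example}

\begin{example}\label{E:2}\rm
Let $n=2$ and $T=\pi/2$, and let $\mathcal R$ be the rotation of $\R^2$ by a right angle. Take $b=\mathcal Ry$, $g=-\mathcal Rx$, $\delta=h=\phi=0$, $\sigma=0$, and a constant $\psi\ne0$. These coefficients are Lipschitz and satisfy Hypothesis \ref{H}(i) and (ii). For any solution, the means $\bar x=\E x$ and $\bar y=\E y$ satisfy $\bar x'=\mathcal R\bar y$ and $\bar y'=\mathcal R\bar x$. Hence
$$
\bar y(t)=\bar y(0)\cos t+\mathcal R\psi\sin t .
$$
So $\bar y(T)=\mathcal R\psi\ne0$, which contradicts $y_T=0$. There is no solution, for any subordinator.
\end{example}

\begin{example}\label{E:3}\rm
Let $n=1$, and identify $(x,y)$ with $\theta=x+\mathrm iy$. Put $\alpha(r):=\sqrt{\log^+r}$ and
$$
\Phi(\theta):=\frac\theta{|\theta|}\big(\alpha(|\theta|)-\mathrm i\min\{|\theta|,1\}\big),\qquad\Phi(0):=0 .
$$
This map is continuous. For $|\theta|\le1$ it equals $-\mathrm i\theta$, which is skew-symmetric. For $r=|\theta|>1$, the symmetric part of its Jacobian in the polar frame has positive diagonal entries $\alpha'$ and $\alpha/r$, and off-diagonal entries $1/(2r)$. Its determinant is $1/(4r^2)>0$. A line meets the unit circle in at most two points, so $\Phi$ is monotone.

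Define $g-\mathrm ib:=\Phi(\theta/t)$ for $t>0$, and let all other coefficients vanish. Then
$$
|(g,b)|\le|\theta|+1+\sqrt{\log^+(1/t)},
$$
so Hypothesis \ref{H} holds. For $|\theta|\le t$ we have $b=x/t$ and $g=y/t$. Therefore $(x_t,y_t,z_t,M_t)=(ct,0,0,0)$ is a solution for every $c\in[-1,1]$.
\end{example}

\end{document}
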